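\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathsf{E}}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vare}{\varepsilon}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\nr}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of the merging expansions in generalized St.~Petersburg games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for Pap's merging asymptotic expansions
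of arbitrary length in generalized St.~Petersburg games. The approximating terms
form a partial sum of a convergent power series in two variables. One majorant
inequality bounds the rest of this series together with its derivative. The
uniform, the nonuniform and the local expansions all follow from that inequality,
for every value of the tail parameter in $(0,2)$. The normalization in the local
theorems is corrected.
\end{abstract}

\section{Introduction}

Let $\alpha\in(0,2)$ and $p\in(0,1)$, and write $q:=1-p$, $r:=1/q$ and
$b:=r^{1/\alpha}$. A generalized St.~Petersburg game pays the amount $X$, where
$\PP\{X=b^k\}=pq^{k-1}$ for $k\in\NN:=\{1,2,\dots\}$. Denote by $S_n$ the sum of
$n$ independent copies of $X$. The moments and virtual moments of the game are
\[
 \mu_j:=\frac{p}{q^{j/\alpha}-q},\qquad j\in\NN,\quad j\ne\alpha,
\]
and we agree that $\mu_1:=0$ if $\alpha=1$. We study
\[
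 F_n(x):=\PP\Big\{\frac{S_n-c_n}{n^{1/\alpha}}\le x\Big\},\qquad
 c_n:=\begin{cases}\mu_1n,&\text{if $\alpha\ne1$,}\\
                   pr\,n\log_rn,&\text{if $\alpha=1$.}\end{cases}
\]

The sequence $F_n$ has no weak limit. Martin-L\"of \cite{Mar} found its limit
along the powers of $2$ in the classical game, and Cs\"org\H{o} and Dodunekova
\cite{CsoDod} studied the other subsequences. Along the whole of $\NN$, the
functions $F_n$ merge with semistable distribution functions $G_{\gamma_n}$,
where $\gamma_n:=n/r^{\lceil\log_rn\rceil}$. Cs\"org\H{o} obtained rates of merge
in \cite{Cso02} and short expansions in \cite{Cso07}. Pap \cite{Pap} then proved
expansions of arbitrary length, with uniform bounds (his Proposition 3.1 and
Theorem 3.1), with nonuniform bounds (Proposition 5.1 and Theorem 5.1) and in
local form (Theorems 7.1 and 7.2). In the general semistable setting, Kevei
\cite{Kev} gave uniform expansions, and Kevei and Terhesiu \cite{KevTer} gave
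local limit theorems without rates.

The argument in \cite{Pap}, the only proof of these results that we know,
has sixteen lemmas. It truncates a logarithm, an exponential and a moment series
separately, which produces eight families of auxiliary terms. These are
estimated for $\alpha<1$ and for $\alpha>1$, again after differentiation, and
once more for $\alpha=1$. The argument also relies on analytic lemmas from
\cite{Cso02,Cso07}, on two lemmas of Esseen, and on an extension of a lemma of
Osipov.

Our purpose is to derive all these results from one estimate. We truncate only
once, at the very end, and bound the tail of the resulting series by the
majorant inequality \eqref{key}. The tail is measured by the submultiplicative
quantity $|\phi(t)|+|t\phi'(t)|$, so its derivative needs no separate treatment.
The proof has three lemmas and uses only textbook facts on Fourier transforms and
characteristic functions. No result of \cite{Cso02,Cso07,Pap} is assumed.

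Several ingredients are borrowed. The bounds on $y_\gamma$ in Lemma \ref{scaling}
are due to Cs\"org\H{o} \cite{Cso02,Cso07}, and the bound on its derivative is in
\cite{Pap}; we get them from the usual scaling relation of semistable laws. The
decomposition \eqref{split} comes from \cite{Cso02,Pap}, and the coefficients of
the expansion are those of \cite{Pap}, modelled on Christoph and Wolf
\cite[Section 4.3]{ChrWolf}. Inequality \eqref{key} is an instance of Cauchy's
method of majorants. Grading an expansion by an auxiliary parameter is classical
in normal approximation; see \cite[\S9]{BhaRao} and \cite{BCG}. Lemma
\ref{smooth} is a form of the smoothing inequalities of Esseen \cite{Ess} and
Osipov \cite{Osi}, proved by Esseen's method, and the non-lattice case is
finished as in Feller \cite[XVI.4]{Fel}.

Section 2 constructs the expansion. The bounds for distribution functions are
stated in Section 3 and proved in Section 4, and the local bounds are stated in
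Section 5 and proved in Section 6. Two assertions printed in \cite{Pap} need
amendment: one rate is misprinted, and the lattice span in the local theorems is
correct only for $b=2$. Remarks \ref{misprint} and \ref{span} show that these
amendments are necessary.

\section{Construction of a convergent infinite expansion}

Positive constants $C,c,\dots$ may depend on $\alpha$, $p$ and the indices
$k,j,\ell$, but never on $n$, $t$, $x$ or $\gamma$. Let $\theta:=pr$ if
$\alpha=1$ and $\theta:=0$ otherwise, and put
\[
 \beta:=\min\{\alpha,2-\alpha\},\qquad
 \Lambda(t):=1+\theta\big|\log_r|t|\big|,\qquad
 \vare_n:=\frac{\Lambda(n)^2}{n^{\beta/\alpha}}.
\]
Thus $\vare_n$ is of order $1/n$, $[\log_rn]^2/n$ and $1/n^{(2-\alpha)/\alpha}$
for $\alpha<1$, $\alpha=1$ and $\alpha>1$, respectively. Define
\[
 \psi(s):=\sum_{k\in\ZZ}\big(\ee^{\ii sb^k}-1-\ii s\chi_kb^k\big)pq^{k-1},\qquad
 y_\gamma(t):=\gamma\,\psi\Big(\frac{t}{\gamma^{1/\alpha}}\Big)
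              -\ii\theta t\log_r\gamma
\]
for $s,t\in\RR$ and $\gamma>0$. Here $\chi_k:=1$ if $\alpha>1$, or if $\alpha=1$
and $k\le0$, and $\chi_k:=0$ in all other cases. Note that $\psi=y_1$. By the
L\'evy--Khintchine formula, $\ee^{y_\gamma}$ is a characteristic function. Its
distribution function $G_\gamma$ is the function $G_{\alpha,p,\gamma}$ of
\cite{Pap}.

\begin{lem}\label{scaling}
We have $y_{r\gamma}=y_\gamma$, and hence $y_{\gamma_n}=y_n$. There are $c_0,C>0$
such that for all $\gamma>0$ and $t\ne0$,
\[
 \Re y_\gamma(t)\le-c_0|t|^\alpha,\qquad |y_\gamma(t)|\le C|t|^\alpha\Lambda(t).
\]
If $\alpha>1$, then $y_\gamma$ is continuously differentiable and
$|y_\gamma'(t)|\le C|t|^{\alpha-1}$.
\end{lem}

\begin{proof}
Since $q^k=b^{-k\alpha}$, the series for $\psi$ converges locally uniformly, and
for $\alpha>1$ so does the differentiated series. Put
$\psi_0(s):=\psi(s)+\ii\theta s\log_r|s|$. Shifting the index $k$ gives
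$\psi_0(bs)=r\psi_0(s)$. Hence $\psi_0(s)/|s|^\alpha$, and for $\alpha>1$ also
$\psi_0'(s)/|s|^{\alpha-1}$, is unchanged by $s\mapsto bs$. These continuous
functions therefore take all their values on the compact set $1\le|s|\le b$. On
this set $\Re\psi_0(s)=-\sum_k(1-\cos sb^k)pq^{k-1}<0$. All the assertions now
follow from
$y_\gamma(t)=\gamma\psi_0(t/\gamma^{1/\alpha})-\ii\theta t\log_r|t|$.
\end{proof}

To handle uniform and nonuniform bounds together, we use the notation
\[
 \begin{array}{llll}
  \omega(x):=1,&\|\phi\|:=\int|\phi|,&\nr{\phi}:=|\phi(t)|,
   &\text{if $\alpha\le1$,}\\[2mm]
  \omega(x):=1+|x|,&\|\phi\|:=\int|\phi|+\operatorname{Var}\phi,
   &\nr{\phi}:=|\phi(t)|+|t\phi'(t)|,&\text{if $\alpha>1$,}
 \end{array}
\]
where $\operatorname{Var}$ is the total variation on $\RR$. At each point $t$,
\begin{equation}\label{algebra}
 \nr{\phi_1+\phi_2}\le\nr{\phi_1}+\nr{\phi_2},\qquad
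 \nr{\phi_1\phi_2}\le\nr{\phi_1}\nr{\phi_2}.
\end{equation}
Write $\phi^\vee(x):=\frac1{2\pi}\int_\RR\ee^{-\ii tx}\phi(t)\,\dd t$. Then
\begin{equation}\label{inv}
 \sup_{x\in\RR}\omega(x)|\phi^\vee(x)|\le\|\phi\|,
\end{equation}
as one sees for $\alpha>1$ by an integration by parts.

For integers $k,j\ge0$ let
$g_\gamma^{(k,j)}(t):=(-\ii t)^k[y_\gamma(t)]^j\ee^{y_\gamma(t)}$. Put
$G_\gamma^{(0,0)}:=G_\gamma$, and
$G_\gamma^{(k,j)}:=\big(g_\gamma^{(k,j)}(t)/(-\ii t)\big)^\vee$ if
$(k,j)\ne(0,0)$. By Lemma \ref{scaling}, the functions $g_\gamma^{(k,j)}(t)$ and,
for $(k,j)\ne(0,0)$, $g_\gamma^{(k,j)}(t)/t$ are bounded by
$C(1+|t|^{\lambda-1})\ee^{-c_0|t|^\alpha/2}$ with some $\lambda>0$. If $\alpha>1$,
they are continuous at $0$ and their derivatives obey the same bound. So their
norms $\|\cdot\|$ are bounded in $\gamma$. It follows that $G_\gamma^{(k,j)}$ has
derivative $(g_\gamma^{(k,j)})^\vee$ and, by the Riemann--Lebesgue lemma, vanishes
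at $-\infty$. These two properties identify it with the function
$G^{(k,j)}_{\alpha,p,\gamma}$ of \cite{Cso07,Pap}. By \eqref{inv},
\begin{equation}\label{Gbounds}
 \omega\,\big|(G_\gamma^{(k,j)})'\big|\le C\quad\text{for all $k,j$},\qquad
 \omega\,\big|G_\gamma^{(k,j)}\big|\le C\quad\text{for $(k,j)\ne(0,0)$}.
\end{equation}

Now let $f$ and $f_n$ be the characteristic functions of $X$ and $F_n$. We have
\[
 f(s)-1-\psi(s)=\ii s\sum_{k\ge1}\chi_kb^kpq^{k-1}
   -\sum_{k\le0}\big(\ee^{\ii sb^k}-1-\ii s\chi_kb^k\big)pq^{k-1}.
\]
The first sum is $\mu_1$ if $\alpha>1$ and $0$ otherwise. In the second, expand
the exponential and use $-\sum_{k\le0}b^{jk}pq^{k-1}=\mu_j$ for $j>\alpha$. This
gives
\begin{equation}\label{split}
 f(s)=1+\psi(s)+B(-\ii s),\qquad B(u):=\sum_{j\ge1}\frac{\mu_j}{j!}(-u)^j,
\end{equation}
and $B$ is entire. Consider the function
\[
 H(u,v):=\log\big(1+v+B(u)\big)+\mu_1u-v=\sum_{k+j\ge2}d_{k,j}u^kv^j,
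\]
which is holomorphic near $(0,0)$ and has no constant or linear terms. In
particular, $d_{0,2}=-1/2$, $d_{1,1}=\mu_1$ and $d_{2,0}=(\mu_2-\mu_1^2)/2$.
Choose $x_0,K>0$ so that its series converges absolutely in a neighbourhood of
$\{|u|,|v|\le x_0\}$ and $\sum|d_{k,j}|x^{k+j}\le Kx^2$ for $0\le x\le x_0$.

Let $w_{m,k,j}$ be the coefficient of $u^kv^{j+m}$ in $H^m$. As $H^m$ has no terms
of degree below $2m$, we only need the triples of integers with
\begin{equation}\label{range}
 k\ge0,\qquad j+m\ge0,\qquad 1\le m\le k+j,
\end{equation}
and all sums involving $w_{m,k,j}$ are restricted to these. They satisfy
$k+2j\ge0$, and only finitely many have a given value of $k+j$. For each $m$,
\begin{equation}\label{major}
 \sum_{k,j}|w_{m,k,j}|\,x^{k+j+m}\le(Kx^2)^m,\qquad 0\le x\le x_0.
\end{equation}

From now on,
\[
 s:=t/n^{1/\alpha},\qquad u:=-\ii s,\qquad v:=\psi(s).
\]
Then $y_n(t)=nv-\ii\theta t\log_rn$. If $|u|,|v|\le x_0$, then
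$\ee^{H(u,v)}=f(s)\ee^{\mu_1u-v}$ by \eqref{split}, and so
\begin{equation}\label{series}
 \begin{split}
 f_n(t)&=f(s)^n\ee^{-\ii sc_n}=\ee^{y_n(t)}\ee^{nH(u,v)}\\
  &=\ee^{y_n(t)}\Big\{1+\sum_{m,k,j}\frac{w_{m,k,j}}{m!}\,n^mu^kv^{j+m}\Big\}.
 \end{split}
\end{equation}
This series converges absolutely, and it is the one that appears formally in
\cite[Section 2]{Pap}.

For $\ell\ge0$ and all $t\in\RR$, let $g_{n,\ell}(t)$ be the last expression in
\eqref{series} with the sum restricted to $k+j\le\ell$. It is a linear
combination of the $g_{\gamma_n}^{(k,j)}$. The same combination of the
$G_{\gamma_n}^{(k,j)}$ is Pap's approximating function $G_{n,\ell}$. Explicitly,
for $\alpha\ne1$,
\begin{equation}\label{Gnl}
 G_{n,\ell}=G_{\gamma_n}+\sum_{k+j\le\ell}
   \frac{w_{m,k,j}}{m!\,n^{k/\alpha+j}}\,G_{\gamma_n}^{(k,j+m)},
\end{equation}
while for $\alpha=1$ one replaces $G_{\gamma_n}^{(k,j+m)}$ here by
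\[
 \sum_{\nu=0}^{j+m}\binom{j+m}{\nu}[-pr\log_rn]^\nu\,
 G_{\gamma_n}^{(k+\nu,\,j+m-\nu)}.
\]
The coefficients are bounded in $n$, because $k/\alpha+j\ge0$, and $k/\alpha+j\ge1$
when $\alpha=1$. Hence $G_{n,\ell}'=g_{n,\ell}^\vee$, $G_{n,\ell}(-\infty)=0$, and
\eqref{Gbounds} and Lemma \ref{scaling} give
\begin{equation}\label{gbounds}
 \omega\,|G_{n,\ell}'|\le C,\qquad \nr{g_{n,\ell}}\le C\ee^{-c_0|t|^\alpha/2}.
\end{equation}

\section{Uniform and nonuniform bounds in asymptotic expansions}

Recall that $\omega(x)=1$ for $\alpha\le1$ and $\omega(x)=1+|x|$ for $\alpha>1$.
All order relations refer to $n\to\infty$.

\begin{pro}\label{main}
For $\alpha\in(0,2)$ and $\ell\in\NN$,
\[
 \Delta_{n,\ell}:=\sup_{x\in\RR}\omega(x)\,|F_n(x)-G_{n,\ell-1}(x)|
 =O\Big(\vare_n^\ell+\frac1{n^{1/\alpha}}\Big).
\]
If $\ell\beta>1$ and $r^{1/\alpha}\notin\NN$, then
$\Delta_{n,\ell}=o(1/n^{1/\alpha})$.
\end{pro}

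For $\alpha\ne1$ the first assertion reads
\[
 \Delta_{n,\ell}=\begin{cases}
  O(n^{-\ell}),&\text{if $0<\alpha<\frac1\ell$,}\\[1mm]
  O(n^{-1/\alpha}),&\text{if $\frac1\ell\le\alpha<1$ or
                           $1<\alpha\le2-\frac1\ell$,}\\[1mm]
  O(n^{-\ell(2-\alpha)/\alpha}),&\text{if $2-\frac1\ell<\alpha<2$,}
 \end{cases}
\]
and $\ell\beta>1$ means $\frac1\ell<\alpha<2-\frac1\ell$. So Proposition
\ref{main} contains Propositions 3.1 and 5.1 of \cite{Pap}, with the misprint of
Remark \ref{misprint} corrected.

Discarding the terms of \eqref{Gnl} that are dominated by the error leads to
\[
 \tG_{n,\ell-1}:=\begin{cases}
  \displaystyle G_{\gamma_n}+\sum_{j=1}^{\ell-1}\sum_{m=1}^j
    \frac{w_{m,0,j}}{m!\,n^j}\,G_{\gamma_n}^{(0,j+m)},
    &\text{if $\alpha<1$,}\\[5mm]
  \displaystyle G_{\gamma_n}+\sum_{m=1}^{\ell-1}
    \frac{(\mu_2-\mu_1^2)^m}{m!\,2^m\,n^{m(2-\alpha)/\alpha}}\,
    G_{\gamma_n}^{(2m,0)},&\text{if $\alpha>1$,}
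 \end{cases}
\]
and to the following statement, which contains Theorems 3.1 and 5.1 of \cite{Pap}.

\begin{thm}\label{MAIN}
Let $\alpha\in(0,1)\cup(1,2)$ and $\ell\in\{2,3,\dots\}$. If
$\frac1\ell\le\alpha\le2-\frac1\ell$, then
\[
 \sup_{x\in\RR}\omega(x)\,\big|F_n(x)-\tG_{n,\ell-1}(x)\big|
 =O\Big(\frac1{n^{1/\alpha}}\Big).
\]
If $\frac1\ell<\alpha<2-\frac1\ell$ and $r^{1/\alpha}\notin\NN$, then
\[
 \sup_{x\in\RR}\omega(x)\,\Big|F_n(x)-\tG_{n,\ell-1}(x)
   -\frac{\mu_1}{n^{1/\alpha}}\,G_{\gamma_n}^{(1,1)}(x)\Big|
 =o\Big(\frac1{n^{1/\alpha}}\Big).
\]
\end{thm}

\section{Proof of Proposition \ref{main} and Theorem \ref{MAIN}}

Put $h:=b(b-1)$. If $s\ne0$ and $|f(s)|=1$, then all the numbers $\ee^{\ii sb^k}$,
$k\in\NN$, are equal, that is, $shb^k\in2\pi\ZZ$ for all $k\ge0$. This forces
$|s|\ge2\pi/h$. It also forces $b$ to be rational, with every power of its
denominator dividing the nonzero integer $sh/(2\pi)$, so that $b\in\NN$.
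Consequently the condition
\begin{equation}\label{A}
 |f(s)|<1\qquad\text{for $0<|s|\le A$}
\end{equation}
always holds with $A=\pi/h$, and it holds with every $A>0$ if $b\notin\NN$.

The next lemma is the heart of the proof.

\begin{lem}\label{core}
Let $\ell\in\NN$, let $A$ satisfy \eqref{A}, and put $T:=An^{1/\alpha}$ and
$\delta_n:=f_n\mathbf 1_{[-T,T]}-g_{n,\ell-1}$. There are $C,c>0$, depending also
on $A$, such that
\[
 \nr{\delta_n}\le C\vare_n^\ell\,|t|^\alpha\,\ee^{-c|t|^\alpha},
 \qquad n\in\NN,\quad t\notin\{0,\pm T\}.
\]
\end{lem}

\begin{proof}
Observe that $t\,\dd/\dd t=s\,\dd/\dd s$. So by Lemma \ref{scaling} there is
$C_1\ge1$ such that
\[
 \nr{u},\nr{v}\le\rho:=C_1|s|^{\min\{\alpha,1\}}\Lambda(s),\qquad 0<|s|\le1.
\]
Let $\eta:=\min\{x_0,c_0/(2K)\}$ and $R:=\eta|s|^\alpha/\rho^2$. As
$\rho\ge|s|^\alpha$ and $n|s|^\alpha=|t|^\alpha$, we have
\[
 R\rho\le x_0,\qquad KnR\rho^2\le\frac{c_0}2|t|^\alpha,\qquad
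 \frac1R=\frac{C_1^2}{\eta}|s|^\beta\Lambda(s)^2
 \le\frac{C_1^2}{\eta}\,\vare_n|t|^\beta\Lambda(t)^2 .
\]
Since $R\to\infty$ as $s\to0$, we can fix $s_0\in(0,\min\{1,A\})$ such that
$R\ge1$ for $0<|s|\le s_0$.

Suppose first that $0<|s|\le s_0$. Then $\rho\le x_0$, so \eqref{series} holds,
and being a power series in $(u,v)$ it may be differentiated termwise. The
function $\ee^{-y_n}\delta_n$ is the sum of its terms with $k+j\ge\ell$. Apply
\eqref{algebra}, multiply each term by $R^{k+j-\ell}\ge1$, and use \eqref{major}:
\begin{equation}\label{key}
 \begin{split}
 \nr{\ee^{-y_n}\delta_n}
 &\le\sum_{k+j\ge\ell}\frac{|w_{m,k,j}|}{m!}\,n^m\rho^{k+j+m}\\
 &\le\frac1{R^\ell}\sum_{m\ge1}\frac{(n/R)^m}{m!}
      \sum_{k,j}|w_{m,k,j}|(R\rho)^{k+j+m}
  \le\frac{\ee^{KnR\rho^2}-1}{R^\ell}.
 \end{split}
\end{equation}
By Lemma \ref{scaling}, $\nr{\ee^{y_n}}\le C(1+|t|^\alpha)\ee^{-c_0|t|^\alpha}$.
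Using $\ee^x-1\le x\ee^x$, we conclude that
\[
 \nr{\delta_n}\le C\vare_n^\ell\big[|t|^\beta\Lambda(t)^2\big]^\ell
   (1+|t|^\alpha)\,|t|^\alpha\ee^{-c_0|t|^\alpha/2}
 \le C\vare_n^\ell|t|^\alpha\ee^{-c_0|t|^\alpha/4}.
\]

Suppose next that $|s|>s_0$, and let $\tau:=\max_{s_0\le|s|\le A}|f(s)|<1$. For
$|s|\le A$ we have $\nr{f_n}\le Cn\tau^{n-1}$; when $\alpha>1$ this uses
$|f'|\le\EE X$ and $c_n=\mu_1n$. Here $n\ge(|t|/A)^\alpha$, so
$\nr{f_n}\le C\ee^{-c|t|^\alpha}$. Together with \eqref{gbounds}, this gives
$\nr{\delta_n}\le C\ee^{-c|t|^\alpha}$ for all $|s|>s_0$, $|s|\ne A$. Finally
$\vare_n\ge1/n\ge(s_0/|t|)^\alpha$, so $1\le C\vare_n^\ell|t|^{\alpha\ell}$, and
the claim follows after decreasing $c$.
\end{proof}

Let $Z$ have density $\frac3{8\pi}\big(\frac{\sin(x/4)}{x/4}\big)^4$. Then
$\EE|Z|<\infty$. The characteristic function $\kappa$ of $Z$ is a multiple of the
fourfold convolution of $\mathbf 1_{[-1/4,1/4]}$, so it is continuously
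differentiable, positive on $(-1,1)$ and zero elsewhere. Fix $a\ge1$ such that
$\EE\big[(2+|Z|)\mathbf 1_{\{|Z|>a\}}\big]\le1/4$. Then $\PP\{|Z|\le a\}\ge7/8$.

\begin{lem}\label{smooth}
Let $F$ be a distribution function, and let $G$ be a bounded differentiable real
function with $\omega|G'|\le M$. Put $D:=F-G$ and $D_T(x):=\EE D(x-Z/T)$. Then for
$T\ge a$,
\[
 \sup\omega|D|\le4\sup\omega|D_T|+\frac{10aM}{T}.
\]
\end{lem}

\begin{proof}
The only property of the weight that we use is
$\omega(x)\le(1+|z|)\,\omega(x+z)$, and $\min\{\omega,L\}$ shares it. Replacing
$\omega$ by this bounded weight and letting $L\to\infty$ at the end, we may assume
that $\Delta:=\sup\omega|D|<\infty$.

Fix $x$, choose $\sigma=\pm1$ with $\sigma D(x)=|D(x)|$, and put
$V:=(\sigma a-Z)/T$. If $|Z|\le a$, then $0\le\sigma V\le2a/T\le2$. Since $F$ is
nondecreasing and $\omega(x)|G'|\le3M$ on $[x-2,x+2]$, in this case
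\[
 \sigma\omega(x)D(x+V)\ge\omega(x)|D(x)|-6aM/T.
\]
If $|Z|>a$, then $\omega(x)|D(x+V)|\le(1+|V|)\Delta\le(2+|Z|)\Delta$. Taking
expectations, we get
\[
 2\sup\omega|D_T|\ge\sigma\omega(x)D_T\Big(x+\frac{\sigma a}T\Big)
 \ge\frac78\,\omega(x)|D(x)|-\frac{6aM}T-\frac\Delta4 .
\]
Taking the supremum over $x$ gives $\frac58\Delta\le2\sup\omega|D_T|+6aM/T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $D:=F_n-G_{n,\ell-1}$. For every $T>0$,
\begin{equation}\label{DT}
 D_T=\phi_T^\vee,\qquad\text{where}\quad
 \phi_T(t):=\kappa(t/T)\,\frac{f_n(t)-g_{n,\ell-1}(t)}{-\ii t}.
\end{equation}
Indeed, $\phi_T$ is integrable by Lemma \ref{core}, both sides vanish at
$-\infty$, and both have derivative $(-\ii t\phi_T)^\vee$.

Take $T=An^{1/\alpha}$ with $A$ as in \eqref{A}. Then
$\phi_T(t)=\kappa(t/T)\delta_n(t)/(-\ii t)$, so \eqref{algebra} and Lemma
\ref{core} yield
\[
 \nr{\phi_T}\le C_A\,\vare_n^\ell\,|t|^{\alpha-1}\ee^{-c|t|^\alpha},
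\]
with $C_A$ and $c$ depending on $A$. If $\alpha>1$, then $\phi_T$ is continuous
with $\phi_T(0)=0$, and $|\phi_T'|\le\nr{\phi_T}/|t|$, where $|t|^{\alpha-2}$ is
integrable at $0$. So in all cases $\|\phi_T\|\le C_A\vare_n^\ell$, after
increasing $C_A$. By \eqref{inv}, \eqref{gbounds} and Lemma \ref{smooth}, for
large $n$,
\[
 \Delta_{n,\ell}\le4C_A\,\vare_n^\ell+\frac{C}{An^{1/\alpha}},
\]
where $C$ does not depend on $A$. The choice $A=\pi/h$ proves the first assertion.
If $\ell\beta>1$, then $n^{1/\alpha}\vare_n^\ell\to0$, and therefore
$\limsup_nn^{1/\alpha}\Delta_{n,\ell}\le C/A$. If moreover $b\notin\NN$, we may let
$A\to\infty$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The exponent of $n$ in the denominator of \eqref{Gnl} can be written as
\begin{equation}\label{exponent}
 \frac k\alpha+j=\frac{(k+j)\beta+\nu(1-\beta)}{\alpha},\qquad
 \nu:=\begin{cases}k,&\text{if $\alpha<1$,}\\
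                   k+2j,&\text{if $\alpha>1$,}\end{cases}
\end{equation}
where $k+j\ge1$ and $\nu\ge0$. The terms with $\nu=0$, together with
$G_{\gamma_n}$, make up $\tG_{n,\ell-1}$. This is clear for $\alpha<1$. For
$\alpha>1$, the equation $\nu=0$ and \eqref{range} force $(k,j)=(2m,-m)$, and then
$w_{m,k,j}=d_{2,0}^m$.

If $\nu\ge1$, the exponent is at least $1/\alpha$. Equality holds only for
$(m,k,j)=(1,1,0)$, which gives the term $\mu_1n^{-1/\alpha}G_{\gamma_n}^{(1,1)}$.
By \eqref{Gbounds}, after multiplication by $\omega$ this term is uniformly
$O(n^{-1/\alpha})$, and all other terms with $\nu\ge1$ are uniformly
$o(n^{-1/\alpha})$. Now apply Proposition \ref{main}.
\end{proof}

\begin{rem}\label{misprint}
The last assertion of \cite[Proposition 5.1]{Pap} is printed with the rate
$o(\vare_n^\ell)$, although the introduction and the proof there have
$o(n^{-1/\alpha})$, as we do. The printed rate fails for every $\alpha\in(1,2)$
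and $\ell\in\NN$. Indeed, Lemma \ref{core} with $\ell+1$ in place of $\ell$ and
\eqref{exponent} give, uniformly for $1/4\le t\le1/2$,
\[
 f_n(t)-g_{n,\ell-1}(t)=\vare_n^\ell\Big[\frac{d_{2,0}^\ell}{\ell!}
   (-\ii t)^{2\ell}\ee^{y_n(t)}+o(1)\Big].
\]
Here $|y_n(t)|\le C$, and $d_{2,0}\ne0$ since $\mu_2<0$. By \eqref{DT} with $T=1$
and Plancherel's theorem,
$c\vare_n^\ell\le\|D_1\|_{L^2}\le\|D\|_{L^2}\le\sqrt2\,\Delta_{n,\ell}$ for large
$n$.
\end{rem}

\section{Bounds in local merging theorems in the lattice case}

Let $b=r^{1/\alpha}\in\NN$. Then $h=b(b-1)$ divides $b^k-b$ for all $k\in\NN$, so
$S_n$ takes its values in $nb+h\ZZ$.

\begin{thm}\label{local}
For $\alpha\in(0,2)$, $\ell\in\NN$ and $r^{1/\alpha}\in\NN$,
\[
 \sup_{z\in nb+h\ZZ}\omega\Big(\frac{z-c_n}{n^{1/\alpha}}\Big)
 \Big|\frac{n^{1/\alpha}}h\PP\{S_n=z\}
   -G_{n,\ell-1}'\Big(\frac{z-c_n}{n^{1/\alpha}}\Big)\Big|=O(\vare_n^\ell).
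\]
\end{thm}

\begin{rem}\label{span}
Theorems 7.1 and 7.2 of \cite{Pap} have the same rates and weights, but with $b$
in place of $h$ and with $z\in b\NN$. For $b=2$ we have $h=b$, and Theorem
\ref{local} contains them. For $b\ge3$ they do not hold as printed. Otherwise,
subtracting the two approximations would give
$n^{1/\alpha}\max_z\PP\{S_n=z\}\to0$, and the mass given by $F_n$ to any bounded
interval would tend to $0$. But $\{G_\gamma\}$ is tight, since its characteristic
functions are equicontinuous at $0$ by Lemma \ref{scaling}. Hence $\{F_n\}$ is
tight by Proposition \ref{main} with $\ell=1$, a contradiction.
\end{rem}

\section{Proof of Theorem \ref{local}}

Apply Lemma \ref{core} with $A=\pi/h$, so that $T=\pi n^{1/\alpha}/h$. For
$z\in nb+h\ZZ$ and $x:=(z-c_n)/n^{1/\alpha}$, the inversion formula for lattice
distributions gives
\[
 \frac{n^{1/\alpha}}h\PP\{S_n=z\}-G_{n,\ell-1}'(x)
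 =\frac1{2\pi}\int_{-T}^T\ee^{-\ii tx}f_n(t)\,\dd t-g_{n,\ell-1}^\vee(x)
 =\delta_n^\vee(x).
\]
By Lemma \ref{core}, $\int|\delta_n|=O(\vare_n^\ell)$, and for $\alpha>1$ also
$\int|\delta_n'|=O(\vare_n^\ell)$. The only discontinuities of $\delta_n$ are two
jumps at $\pm T$. Their size $|f(\pi/h)|^n$ decays exponentially by \eqref{A}.
Thus $\|\delta_n\|=O(\vare_n^\ell)$, and \eqref{inv} completes the proof.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BhaRao}
\textsc{Bhattacharya, R. N.} and \textsc{Ranga Rao, R.} (1976).
\textit{Normal Approximation and Asymptotic Expansions}. Wiley, New York.

\bibitem{BCG}
\textsc{Bobkov, S. G.}, \textsc{Chistyakov, G. P.} and \textsc{G\"otze, F.} (2011).
Non-uniform bounds in local limit theorems in case of fractional moments.
arXiv:1104.3759.

\bibitem{ChrWolf}
\textsc{Christoph, G.} and \textsc{Wolf, W.} (1992).
\textit{Convergence Theorems with a Stable Limit Law}. Akademie Verlag, Berlin.

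\bibitem{Cso02}
\textsc{Cs\"org\H{o}, S.} (2002).
Rates of merge in generalized St.~Petersburg games.
\textit{Acta Sci.\ Math.\ (Szeged)} \textbf{68} 815--847.

\bibitem{Cso07}
\textsc{Cs\"org\H{o}, S.} (2007).
Merging asymptotic expansions in generalized St.~Petersburg games.
\textit{Acta Sci.\ Math.\ (Szeged)} \textbf{73} 297--331.

\bibitem{CsoDod}
\textsc{Cs\"org\H{o}, S.} and \textsc{Dodunekova, R.} (1991).
Limit theorems for the Petersburg game.
In: \textit{Sums, Trimmed Sums and Extremes}, pp.~285--315. Birkh\"auser, Boston.

\bibitem{Ess}
\textsc{Esseen, C.-G.} (1945).
Fourier analysis of distribution functions. A mathematical study of the
Laplace--Gaussian law. \textit{Acta Math.} \textbf{77} 1--125.

\bibitem{Fel}
\textsc{Feller, W.} (1971).
\textit{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed. Wiley, New York.

\bibitem{Kev}
\textsc{Kevei, P.} (2009).
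Merging asymptotic expansions for semistable random variables.
\textit{Lithuanian Math.\ J.} \textbf{49} 40--54.

\bibitem{KevTer}
\textsc{Kevei, P.} and \textsc{Terhesiu, D.} (2020).
Strong renewal theorem and local limit theorem in the absence of regular
variation. arXiv:2005.11121.

\bibitem{Mar}
\textsc{Martin-L\"of, A.} (1985).
A limit theorem which clarifies the `Petersburg paradox'.
\textit{J. Appl.\ Probab.} \textbf{22} 634--643.

\bibitem{Osi}
\textsc{Osipov, L. V.} (1972).
Asymptotic expansions of the distribution function of a sum of random variables
with non uniform estimates for the remainder term.
\textit{Vestnik Leningrad.\ Univ.} \textbf{1972(1)} 51--59.

\bibitem{Pap}
\textsc{Pap, G.} (2007).
The accuracy of merging approximation in generalized St.~Petersburg games.
arXiv:0710.1438. All references are to the version dated April 14, 2009.

\end{thebibliography}
\end{document}
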